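\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Fp}{\mathbb Z/p}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\hol}{\mathbf h}

\begin{document}
\title[Singularities of closures of stable pieces]
{Singularities of the closures of stable pieces in the wonderful group compactification}
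\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yakimov defined a family of partitions of the wonderful compactification of a semi-simple group and determined when one piece lies in the closure of another. We count, in terms of the Weyl group, the branches of the closure along the smaller piece. This determines the normal locus of every closure. We also prove that the normalizations are Cohen--Macaulay, with $F$-rational singularities in positive characteristic and rational singularities in characteristic zero. They need not be strongly $F$-regular, even for Lusztig's partition, which answers a question of He and Thomsen.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semi-simple group of adjoint type over an algebraically closed field $\Bbbk$, with Borel subgroup $B$ and wonderful compactification $\ol G$. To an isomorphism between two subgraphs of the Dynkin graph, Lu and Yakimov \cite{LY} attached a subgroup $R_\A$ of $G\times G$ and a partition of $\ol G$ into finitely many $R_\A$-stable pieces. The extreme cases are the $(B\times B)$-orbits of Springer \cite{Sp} and the $G_{\rm diag}$-stable pieces of Lusztig \cite{L}, whose closures were found by He \cite{H}. The main theorems of \cite{LY} say that the pieces are smooth, and decide by Bruhat inequalities whether a piece $Z'$ lies in the closure of a piece $Z$.

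Much less is known about the structure of $\ol Z$ along $Z'$. Closures of $(B\times B)$-orbits are normal and Cohen--Macaulay, and are globally $F$-regular in positive characteristic \cite{HT1}. For the other partitions, He and Thomsen \cite{HT2} proved that the closures are Frobenius split, and found a non-normal one in type $G_2$. They suggested that the normalizations should have good singularities and raised the question of their strong $F$-regularity \cite[Remark 11.1]{HT2}. Related work concerns Ekedahl--Oort strata, where the isomorphism of Levi subgroups is replaced by a Frobenius isogeny. There the normalization is described as a Stein factorization in \cite{K}, normality is characterized under an additional hypothesis in \cite{KLR}, and an algorithm for normality in codimension one is given in \cite{KL}.

In this paper we treat all the partitions of \cite{LY}, in every codimension and characteristic. The criterion of \cite{LY} asks whether a system of inequalities has a solution. We show that the number of its solutions with a certain minimality property is the number of branches of $\ol Z$ along $Z'$, and deduce a necessary and sufficient condition for normality. We then prove that the normalization of $\ol Z$ is always $F$-rational in positive characteristic. The natural stronger statement is strong $F$-regularity. We disprove it with a $G_{\rm diag}$-stable piece in type $D$.

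The results are stated in \S\ref{s2}. In \S\ref{s3} we set up the birational model of $\ol Z$, as in \cite[\S11]{HT2} and \cite{K}, and in \S\ref{s4} we study its fibers. The positive results are proved in \S\ref{s5}. That section uses a variant of the splitting of \cite{HT2} and a filtration of the kind introduced by Brion and Polo \cite{BP}. Its last argument is in the spirit of \cite{MK}; see also \cite{La}. The counterexample is in \S\ref{s6}. The idea of obstructing $F$-regularity by a grading appears for cluster algebras in \cite{BMRS}, and the functions $\eta_1,\eta_2$ of \S\ref{s61} are modeled on the potentials of \cite{GS}. The appendix lists some quoted facts.

\section{Notation and statements of results}\label{s2}

\subsection{The pieces}
We keep the notation of \cite{LY}. Thus $B=TU$, the set of simple roots is $\Ga$, and $W$ is the Weyl group. For $J\subset\Ga$ we have the standard parabolic subgroup $P_J=M_JU_J$, its opposite $P_J^-$, the longest element $w_{0,J}$ of $W_J$, and the sets $W^J$ and ${}^JW$ of minimal coset representatives. Put $X=\ol G$. The $(G\times G)$-orbits in $X$ have base points $h_J$, for $J\subset\Ga$. The stabilizer $R_J^-$ of $h_J$ consists of the pairs in $P_J^-\times P_J$ with equal images in the adjoint group of $M_J$. Let $X_J$ be the closure of $(G\times G)h_J$. The $(B\times B)$-orbits are
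\[
[J,u_1,u_2]=(B\times B)(\dot u_1,\dot u_2)h_J,\qquad u_1\in W^J,\ u_2\in W .
\]
By \cite[Example 2.6]{LY}, $[I,u_1',u_2']\subset\ol{[J,u_1,u_2]}$ if and only if
\begin{equation}\label{BB}
I\subset J,\quad\text{and}\quad u_1'\ge u_1z,\ \ u_2'\le u_2z\quad\text{for some }z\in W_J .
\end{equation}

Fix an admissible quadruple $\A=(A_1,A_2,a,K)$. Here $a\colon A_1\to A_2$ is an isomorphism of subgraphs of $\Ga$, and $K\subset M_{A_1}\times M_{A_2}$ is the preimage of the graph of an isomorphism of central quotients inducing $a$. Put $R_\A=K(U_{A_1}\times U_{A_2})$. The pieces are
\[
[J,v_1,v_2]_\A=R_\A[J,v_1,v_2],\qquad v_1\in W^J,\ v_2\in{}^{A_2}W .
\]
By \cite[Theorem 2.5]{LY}, $[I,v_1',v_2']_\A\subset\ol{[J,v_1,v_2]_\A}$ if and only if $I\subset J$ and
\begin{equation}\label{LYcrit}
xv_1'\ge v_1z,\quad a(x)v_2'\le v_2z\qquad\text{for some }x\in W_{A_1},\ z\in W_J .
\end{equation}

\subsection{Branches and normality}
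Fix a piece $Z=[J,v_1,v_2]_\A$ and let $\nu\colon\ol Z^\nu\to\ol Z$ be the normalization of its closure. For $y\in X$, the number of branches of $\ol Z$ at $y$ is $b(y)=|\nu^{-1}(y)|$. Let $J(v_1,v_2)$ be the largest subset of $J$ stable under $v_2^{-1}av_1$, and put $\bar v_2=v_2w_{0,J(v_1,v_2)}$.

\begin{definition}\label{tight}
Let $v_1'\in W$ and $v_2'\in{}^{A_2}W$. A pair $(x',x)\in W_{A_1}\times W_{A_1}$ is \emph{feasible} if
\[
x'v_1'\ge v_1z,\quad a(x)v_2'\le\bar v_2z\qquad\text{for some }z\in W_J .
\]
An element $x$ is \emph{tight} if $(x,x)$ is feasible and no pair $(x',x)$ with $x'<x$ is feasible. Let $m_Z(v_1',v_2')$ be the number of tight elements.
\end{definition}

\begin{theorem}\label{A}
The following hold for every $\A$ and every piece $Z=[J,v_1,v_2]_\A$.

(i) Let $Z'=[I,v_1',v_2']_\A$ with $I\subset J$. Then $b(y)\le m_Z(v_1',v_2')$ for all $y\in Z'$, with equality on a dense open subset of $Z'$.

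(ii) The non-normal locus of $\ol Z$ is the union of the closures of the pieces $[I,v_1',v_2']_\A$ with $I\subset J$ and $m_Z(v_1',v_2')\ge2$.

(iii) $\ol Z$ is normal if and only if $m_Z(v_1',v_2')\le1$ for all $v_1'\in W$, $v_2'\in{}^{A_2}W$.
\end{theorem}

Criterion \eqref{LYcrit} describes when the number in (i) is non-zero. This number does not depend on $I$. So the branches, like the closure relations in \cite{LY}, can be read off from the closed orbit $X_\emptyset$.

\begin{example}
Let $G$ be of type $B_2$, $R_\A=G_{\rm diag}$, $J=\{\al_1\}$, and $Z=[J,s_1s_2,1]_\A$. Then $\bar v_2=1$. For $Z'=[J,s_2s_1s_2,1]_\A$ the tight elements are $1$ and $s_1$. Hence $\ol Z$ has two branches along the divisor $Z'$ and is not normal.
\end{example}

\subsection{The normalizations}

\begin{theorem}\label{B}
For every $\A$ and every piece $Z$, the variety $\ol Z^\nu$ is Cohen--Macaulay. It is $F$-rational if $\operatorname{char}\Bbbk>0$, and has rational singularities if $\operatorname{char}\Bbbk=0$.
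\end{theorem}

\begin{theorem}\label{C}
Let $G$ be of type $D_{386}$ and $R_\A=G_{\rm diag}$. There is a piece $Z$ such that $\ol Z^\nu$ is not strongly $F$-regular in any positive characteristic. In characteristic zero, no effective $\mathbb Q$-divisor on $\ol Z^\nu$ forms a klt pair with it.
\end{theorem}

The rank in Theorem \ref{C} has not been optimized. We do not know whether such a piece exists in type $A$, and we do not determine which of the non-normal closures are Cohen--Macaulay.

\section{A birational model of the closure of a piece}\label{s3}

Let $H$ be the simply connected cover of the derived group of $M_{A_1}$. It acts on $X$ through the natural homomorphism $(\iota_1,\iota_2)\colon H\to K$. Let $B_H=T_HU_H$ be the preimage of $B\times B$, and put $\Bc=H/B_H$. Then $\Bc=R_\A/(R_\A\cap(B\times B))$, and $\iota_i$ identifies $\Bc$ with $P_{A_i}/B$. For a closed $(B\times B)$-stable subset $V\subset X$, set
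\[
\wt V=\{(hB_H,y)\in\Bc\times X\mid h^{-1}y\in V\}\cong H\times_{B_H}V .
\]
This set is $R_\A$-stable. Let $\pi$ be the projection to $X$, and let $F_y(V)\subset\Bc$ be the fiber of $\wt V$ over $y$. We use throughout that $(B\times B)$-orbit closures are normal and Cohen--Macaulay \cite{HT1}.

For $Z=[J,v_1,v_2]_\A$, put $A'=v_1J(v_1,v_2)\subset A_1$, and let $Q\subset H$ be the standard parabolic subgroup of type $A'$. Put
\[
O_Z=(P_{A'}\times P_{a(A')})(\dot v_1,\dot v_2)h_J,\qquad V_Z=\ol{O_Z},\qquad N=H\times_QV_Z,\qquad N^\circ=H\times_QO_Z .
\]

\begin{lemma}\label{model}
(i) $V_Z=\ol{[J,v_1,\bar v_2]}$.

(ii) $N\to\ol Z$ is proper, and $N^\circ$ is the preimage of $Z$ and maps isomorphically onto it. The inclusion $N^\circ\to N$ is an affine morphism.

(iii) $b(y)$ is the number of connected components of $F_y(V_Z)$.
\end{lemma}

\begin{proof}
We have $O_Z=(U_{A'}\dot v_1,\,U_{a(A')}\dot v_2M_{J(v_1,v_2)})h_J$, and the big cell of $M_{J(v_1,v_2)}$ gives (i). By \cite[Corollary 4.8]{LY}, transferred to $R_J^-$ as in \cite[\S6]{LY}, $O_Z$ is affine and $N^\circ\to Z$ is an isomorphism. So $N^\circ$ is closed as well as dense in the preimage of $Z$, which gives (ii). The normal variety $N$ maps properly and birationally to $\ol Z^\nu$, hence with connected fibers. Since $\wt V_Z\to N$ is a $Q/B_H$-bundle, (iii) follows.
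\end{proof}

\section{The fibers of the model}\label{s4}

In this section $V=\ol{[J,v_1,w]}$, with $w\in W$ arbitrary. For $x\in W_{A_1}$, put $\xi_x=\dot x^{-1}B_H$ and $C_x=B_H\xi_x\subset\Bc$. For $y\in X$ and $\xi\in\Bc$, set
\begin{gather*}
\Vc_y=\{(h_1B_H,h_2B_H)\mid(\iota_1h_1,\iota_2h_2)^{-1}y\in V\},\\
S_y(\xi)=\{\xi'\in\Bc\mid(\xi',\xi)\in\Vc_y\}.
\end{gather*}
The fiber $F_y(V)$ is the intersection of $\Vc_y$ with the diagonal. We compare it, cell by cell, with the slices $S_y(\xi)$.

\subsection{The slices}

\begin{lemma}\label{slice}
Each $S_y(\xi)$ is empty or a translate of a Schubert variety of $\Bc$.
\end{lemma}

\begin{proof}
First let $y=(\dot u_1,1)h_I$ with $u_1\in W^I$ and $I\subset J$. By \eqref{BB}, the set $\{g\mid(1,g)y\in V\}$ is the union of the cells $Bu_2B$ such that $u_2\le wz$ for some $z\in W_J$ with $v_1z\le u_1$. If such $z$ exist, they form a lower Bruhat interval by Lemma \ref{coset}(i). Then so do the $u_2$, by Lemma \ref{coset}(ii).

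Every point of $X_J$ is $(B\times G)$-conjugate to such a $y$. Hence, for all $y\in X$, the set $\{gB\mid(1,g)^{-1}y\in V\}$ is empty or a translate of a Schubert variety of $G/B$. The same holds for the first factor, because inversion extends to an automorphism of $X$ exchanging the two factors.

It remains to intersect a translate $g\,\ol{Bw'B}/B$ with $P_{A_1}/B$. After translating by $P_{A_1}$, we may assume $g=\dot u$ with $u\in{}^{A_1}W$. The intersection is then the union of the cells $BxB/B$ with $x\in W_{A_1}$ and $u^{-1}x\le w'$. Lemma \ref{coset}(i) applies again.
\end{proof}

Below, $\ell$ is a prime invertible in $\Bbbk$ and cohomology is \'etale.

\begin{lemma}\label{cell}
Let $S\subset\Bc$ be a translate of a Schubert variety. There is a least $x$ with $S\cap C_x\ne\emptyset$; call it $\min S$. For all $x$:

(i) $H^1_c(S\cap C_x,\Ql)=0$, and $H^0_c(S\cap C_x,\Ql)$ is $\Ql$ if $x=\min S$ and zero otherwise;

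(ii) if $\operatorname{char}\Bbbk=p>0$, then $H^i_c(S\cap C_x,\Fp)=0$ for $i>0$.
\end{lemma}

\begin{proof}
After translating by $B_H$, we may assume that $S$ is $T_H$-stable. Let $q\colon\hat S\to S$ be a Bott--Samelson resolution. The Bia{\l}ynicki-Birula decomposition for a general dominant cocharacter paves $\hat S$ by affine spaces, exactly one of which is a point. Each $q^{-1}(C_x)$ is a union of these spaces.

The fibers of $q$ are connected. So $H^0_c(S\cap C_x,\Ql)=H^0_c(q^{-1}(C_x),\Ql)$, and $H^1_c(S\cap C_x,\Ql)$ embeds in $H^1_c(q^{-1}(C_x),\Ql)=0$. In particular $H^0_c\ne0$ for exactly one $x$. If $x$ is minimal with $S\cap C_x\ne\emptyset$, then this intersection is complete and affine, so its $H_c^0$ is non-zero. This proves the first assertion and (i).

For (ii), $Rq_*\Oc=\Oc$ gives $Rq_*\Fp=\Fp$ by the Artin--Schreier sequence, and $H^*_c(\mathbb A^n,\Fp)=0$ for $n>0$.
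\end{proof}

\subsection{General fibers}
Let $I\subset J$, $v_1'\in W^I$, $v_2'\in{}^{A_2}W$, and
\[
y=(\dot v_1',\dot v_2't)h_I,\qquad t\in T .
\]
Feasible pairs and tight elements are defined as in Definition \ref{tight}, with $w$ in place of $\bar v_2$.

\begin{lemma}\label{min}
An element $x$ is tight if and only if $S_y(\xi_x)\neq\emptyset$ and $x=\min S_y(\xi_x)$.
\end{lemma}

\begin{proof}
The slice $S_y(\xi_x)$ meets $\ol{C_{x'}}$ if and only if the orbit $[I,v_1',a(x)v_2']$ lies in the orbit closure $(\ol{B\dot x'^{-1}B}\times1)V$. By \eqref{BB}, this condition is unchanged when $I$ is replaced by $\emptyset$. So we may assume $I=\emptyset$. The slice is then $T_H$-stable, and meets $C_{x'}$ exactly when it contains $\xi_{x'}$. This means that $[\emptyset,x'v_1',a(x)v_2']\subset V$, that is, that $(x',x)$ is feasible.
\end{proof}

For $u\in U_H$, the element $(\dot v_2't)^{-1}\iota_2(u)\dot v_2't$ lies in $U$. Project it to $U\cap M_I$ and conjugate by $\dot v_1'$. The result is an element $u'\in U$ with
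\begin{equation}\label{stab}
(u',\iota_2(u))\,y=y .
\end{equation}
Let $\iota_1\psi(u)$ be the projection of $u'$ to $U\cap M_{A_1}$. Then $\psi$ is an endomorphism of $U_H$, and $\Vc_y$ is stable under all pairs $(\psi(u),u)$.

\begin{lemma}\label{lang}
For general $t$, the map $\Lambda(u)=\psi(u)^{-1}u$ is an automorphism of the variety $U_H$. If $I=\emptyset$, it is the identity.
\end{lemma}

\begin{proof}
The map $\psi$ either kills the root subgroup of a positive root $\al$, or sends it to that of $\theta\al=v_1'v_2'^{-1}a\al$. In the second case it multiplies the coordinate by a constant times $(v_2'^{-1}a\al)(t)^{-1}$, and $\theta$ sends each simple root occurring in $\al$ to a positive root. So $\psi$ preserves the central filtration of $U_H$ by height.

On a graded piece, $\det(1-\psi)$ is a product of factors $1-c\chi(t)^{-1}$, one for each cycle of $\theta$. Here $\chi$ is a non-empty sum of positive roots. These factors are non-zero for general $t$, and the claim follows by induction along the filtration. If $I=\emptyset$, then $\psi$ is trivial.
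\end{proof}

\begin{proposition}\label{general}
(i) For general $t$, the number of connected components of $F_y(V)$ is the number of tight elements.

(ii) If $\operatorname{char}\Bbbk=p>0$, then $H^i(F_y(V),\Fp)=0$ for all $y\in X_\emptyset$ and $i>0$.
\end{proposition}

\begin{proof}
We have $u\xi_x\in F_y(V)$ if and only if $\Lambda(u)\xi_x\in S_y(\xi_x)$. The orbit map $U_H\to C_x$ is a trivial bundle with fiber some $\mathbb A^d$. Hence, for general $t$,
\[
(F_y(V)\cap C_x)\times\mathbb A^d\cong(S_y(\xi_x)\cap C_x)\times\mathbb A^d .
\]
By the K\"unneth formula and Lemmas \ref{slice}--\ref{min}, $F_y(V)\cap C_x$ has $H^1_c=0$, and its $H^0_c$ is $\Ql$ or zero according as $x$ is tight or not. The long exact sequences for the filtration by cells give (i).

Every point of $X_\emptyset$ is $R_\A$-conjugate to a point $y$ as above with $I=\emptyset$. For such a point, $F_y(V)\cap C_x=S_y(\xi_x)\cap C_x$. So (ii) follows from Lemma \ref{cell}(ii).
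\end{proof}

\subsection{Proof of Theorem \ref{A}(i)}\label{s43}
Take $V=V_Z$ and put $O=[I,v_1',v_2']$, so that $Z'=HO$. The function $b$ is $R_\A$-invariant, and $R_\A(\dot v_1',\dot v_2'T)h_I$ is dense in $Z'$ by \cite[Lemma 3.3]{LY}. By Lemma \ref{model} and Proposition \ref{general}(i), $b=m_Z(v_1',v_2')$ on a dense $H$-stable open subset of $Z'$. This subset meets $O$. By Lemma \ref{finite}, it remains to show that every point of $\nu^{-1}(O)$ lies on an irreducible subset of $\nu^{-1}(O)$ dominating $O$.

For $x\in W_{A_1}$, consider
\[
\mathcal W_x=\{(y,\xi',\xi)\in O\times C_x\times C_x\mid(\xi',\xi)\in\Vc_y\}.
\]
The group $B\times B$ acts on $\mathcal W_x$, and by \eqref{stab} it is transitive on the pairs $(y,\xi)$. Thus every component of $\mathcal W_x$ has dimension at least $\dim O+\dim C_x$. So every component of the locus $\mathcal F_x=\{\xi'=\xi\}\subset\mathcal W_x$ has dimension at least $\dim O$.

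A point of $\nu^{-1}(y)$, for $y\in O$, corresponds to a connected component $E$ of $F_y(V)$. Choose $x$ minimal with $E\cap C_x\ne\emptyset$. Then $E\cap C_x$ is complete and affine, so it consists of isolated points of the fiber of $\mathcal F_x$ over $y$. A component of $\mathcal F_x$ through such a point dominates $O$, by the dimension bound. Its image in $\ol Z^\nu$ is the required subset. \qed

\section{Frobenius splitting and the normalizations}\label{s5}

Until \S\ref{s54} we assume $\operatorname{char}\Bbbk=p>0$, and $q$ denotes a power $p^e$.

We recall the following from \cite[\S6.1]{BK}. The line bundles $\Lc_\la$ on $X$ are indexed by weights, and $\Lc_\la$ is ample for $\la$ regular dominant. If $\la$ is not dominant, $\Lc_\la$ has no non-zero sections on $X_\emptyset\cong G/B\times G/B$. The boundary divisors of $X$ are cut out by invariant sections $\sigma_\al$ of $\Lc_\al$, $\al\in\Ga$. The other $(B\times B)$-stable prime divisors have a sum $D$ of class $\Lc_\rho$, which cuts out on $X_\emptyset$ the sum of the Schubert divisors. The anticanonical class is that of $2D+\sum_\al\operatorname{div}\sigma_\al$.

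\subsection{A splitting of $\Bc\times X$}

\begin{proposition}\label{split}
There are a section $\tau$ of $\Lc_\rho$ and a map $\phi_0\colon F_*\pi^*\Lc_\rho^{p-1}\to\Oc_{\Bc\times X}$ such that $\phi=\phi_0(\tau^{p-1}\,\cdot\,)$ is a Frobenius splitting, and both $\phi$ and $\phi_0$ are compatible with $\wt V$ for every closed $(B\times B)$-stable $V\subset X$.
\end{proposition}

\begin{proof}
Let $\tau$ define the translate $D'=(\dot w_{0,A_1}\dot w_0,\dot w_0)D$. Both $\iota_1$ and $\iota_2$ pull $\rho$ back to the half sum of the positive roots of $H$. So $\wt D$ has class $\omega_\Bc^{-1}\boxtimes\Lc_\rho$, and
\[
\wt D+\pi^*D'+\sum_\al\pi^*\operatorname{div}\sigma_\al
\]
is an anticanonical divisor. The $(p-1)$-st power of its equation defines a map $\phi\colon F_*\Oc\to\Oc$ of the stated form, compatible with the components of this divisor \cite[\S1.3]{BK}. The function $\phi(1)$ is constant. By adjunction it can be computed on $\Bc\times X_\emptyset$.

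Let $o\in X_\emptyset$ be the $(B\times B)$-fixed point. Use the chart $(h,u_1,u_2)\mapsto(hB_H,h(u_1,u_2)o)$, with $h\in U_H^-$ and $u_1,u_2\in U^-$. Let $\Delta$ be the equation on $U^-$ of the sum of the Schubert divisors, and define $\Delta_H$ likewise. In the chart, $\wt D$ is defined by $\Delta(u_1)\Delta(u_2)$. The divisor $\pi^*D'$ is defined by a polynomial $f$, and by the choice of $D'$ we can scale it so that $f(h,1,1)=\Delta_H(h)$. We must show that the $(p-1)$-st power of the product of all the coordinates occurs in $(\Delta(u_1)\Delta(u_2)f)^{p-1}$.

The function $\Delta$ has the same $T$-weight as the product of the coordinates of $U^-$. So only the part $f(h,1,1)$ of $f$ contributes. The coefficient in question is therefore the product of the analogous coefficients for $\Delta(u_1)$, $\Delta(u_2)$ and $\Delta_H$. These are non-zero, since they give the standard splittings of flag varieties \cite[\S2.3]{BK}. After scaling, $\phi$ is a splitting.

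Every $(B\times B)$-orbit closure of codimension at least two is a component of an intersection of larger ones \cite[\S6]{HT1}. Hence $\phi$ is compatible with all $\wt V$. Each component of $\wt V$ contains $\wt{\{o\}}$, on which $\tau$ is not identically zero. So $\phi_0$ is compatible with $\wt V$ too.
\end{proof}

Take $H$ trivial and apply \cite[\S\S1.2, 1.4]{BK}. For closed $(B\times B)$-stable subsets $V$ and dominant $\la$, we get that intersections of such subsets are reduced, that $H^i(V,\Lc_\la)=0$ for $i>0$, and that $H^0(X,\Lc_\la)\to H^0(V,\Lc_\la)$ is surjective.

\subsection{Vanishing of higher direct images}
Let $V=\ol{[J,v_1,w]}$ and $\Sigma=V\cap X_\emptyset$.

\begin{lemma}\label{filt}
For dominant $\la$, the module $H^0(V,\Lc_\la)$ has a finite $B_H$-stable filtration whose quotients are of the form $H^0(\Sigma,\Lc_\mu)$ with $\mu$ dominant.
\end{lemma}

\begin{proof}
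For $\beta=\sum n_\al\al\in\mathbb NJ$, write $\sigma^\beta=\prod\sigma_\al^{n_\al}$ and $|\beta|=\sum n_\al$. By \eqref{BB}, $\Sigma$ has codimension $|J|$ in $V$. So its ideal $\mathcal I$ is generated by the regular sequence $(\sigma_\al)_{\al\in J}$. Let $M_n$ be the sum of the spaces $\sigma^\beta H^0(V,\Lc_{\la-\beta})$ with $|\beta|\ge n$ and $\la-\beta$ dominant. Then $M_0=H^0(V,\Lc_\la)$, and $M_n=0$ for large $n$.

We claim that a section $s\in H^0(V,\Lc_\mu)$ vanishing on $\Sigma$, with $\mu$ dominant, is a sum of sections $\sigma^\beta s_\beta$ with $\beta\ne0$ and $\mu-\beta$ dominant. Extend $s$ by zero to $V\cup X_\emptyset$, and then to $X_J$. Its leading term along $X_\emptyset$ is a family of sections of the bundles $\Lc_{\mu-\beta}|_{X_\emptyset}$. These vanish unless $\mu-\beta$ is dominant, and in that case they lift to $X_J$. Subtracting the lifts and repeating proves the claim.

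It follows that $M_n/M_{n+1}$ is a quotient of $\bigoplus H^0(\Sigma,\Lc_{\la-\beta})$, the sum being over $|\beta|=n$ with $\la-\beta$ dominant. The map from $M_n/M_{n+1}$ to $H^0(\mathcal I^n/\mathcal I^{n+1}\otimes\Lc_\la)$ shows that the quotient map is injective.
\end{proof}

\begin{proposition}\label{vanish}
$R^i\pi_*\Oc_{\wt V}=0$ for $i>0$.
\end{proposition}

\begin{proof}
Let $i>0$. We first show that $\mathcal M=R^i\pi_*\Oc_{\wt\Sigma}$ is zero. Otherwise, let $\eta$ be a generic point of its support. Since $\wt\Sigma$ is split, Frobenius acts injectively on the module of finite length $\mathcal M_\eta$. This forces the maximal ideal to kill $\mathcal M_\eta$. So $\mathcal M_\eta$ is a finite-dimensional vector space with a non-nilpotent $p$-linear operator, and acquires a non-zero fixed vector over a separable closure of the residue field. By the Artin--Schreier sequence, the constructible sheaf $R^i\pi_*\Fp$ for $\wt\Sigma$ is non-zero. This contradicts Proposition \ref{general}(ii) and proper base change.

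For dominant $\mu$, Proposition \ref{split} embeds $H^i(\wt\Sigma,\pi^*\Lc_\mu)$ in $H^i(\wt\Sigma,\pi^*\Lc_{q\mu+(q-1)\rho})$. The latter is zero for large $q$, by the first paragraph and Serre's theorem. Equivalently, the vector bundle on $\Bc$ associated to $H^0(\Sigma,\Lc_\mu)$ has no higher cohomology. By Lemma \ref{filt}, the same holds for $H^0(V,\Lc_\la)$. Thus $H^i(\wt V,\pi^*\Lc_\la)=0$ for all dominant $\la$, and taking $\la$ sufficiently ample gives the result.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B} in positive characteristic}
Pushing $\phi$ forward to $X$ shows that $\ol Z$ is Frobenius split, as in \cite{HT2}. So $\ol Z$ is weakly normal \cite[Proposition 1.2.5]{BK}, and it is normal on any open set over which $\nu$ is bijective. Hence the non-normal locus is the closure of $\{b\ge2\}$. Parts (ii) and (iii) of Theorem \ref{A} now follow from part (i).

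For Theorem \ref{B}, let $f\colon N\to\ol Z^\nu$ be the map given by Lemma \ref{model}. Proposition \ref{vanish} gives $Rf_*\Oc_N=\Oc$. Since $j\colon N^\circ\to N$ is affine, $\partial=N\setminus N^\circ$ is a reduced Weil divisor. The splitting of $\wt V_Z$ descends to a splitting of $N$ compatible with $\partial$. Checking at the generic points of $\partial$, we see that its $e$-th iterate splits the map
\begin{equation}\label{alongd}
\Oc_N\longrightarrow F^e_*\Oc_N\longrightarrow F^e_*\Oc_N((q-1)\partial).
\end{equation}

Suppose that $\ol Z^\nu$ is not $F$-rational. Let $(R,\mathfrak m)$ be the local ring at a generic point of the non-$F$-rational locus. By Lemma \ref{Frat}, some $H^i_{\mathfrak m}(R)$ has a non-zero Frobenius-stable submodule $M$ of finite length. Change the base to $R$, and let $E\subset N$ be the closed fiber. Then $H^i_{\mathfrak m}(R)=H^i_E(\Oc_N)$. As $Z$ is smooth, $E$ is disjoint from $N^\circ$. Since $j$ is affine,
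\[
\varinjlim_nH^i_E(\Oc_N(n\partial))=H^i_E(j_*\Oc_{N^\circ})=0 .
\]
So $M$ maps to zero in $H^i_E(\Oc_N(n\partial))$ for some $n$. Because $M$ is Frobenius-stable, the map on $H^i_E$ induced by \eqref{alongd} kills $M$ when $q>n$. That map is injective, a contradiction. Thus $\ol Z^\nu$ is $F$-rational, and in particular Cohen--Macaulay. \qed

\subsection{Characteristic zero}\label{s54}
Spread out $X$, $H$, $\ol Z$ and $\nu$ over a finitely generated subring of $\Bbbk$. After shrinking its spectrum, the geometric closed fibers are the corresponding objects in positive characteristic. Theorem \ref{B} then follows from Lemma \ref{Frat}. If $\nu$ were bijective but not an isomorphism over some open set, the same would be true in general closed fibers, and we have just excluded this. Since \S\ref{s43} is valid in every characteristic, Theorem \ref{A} follows as before. \qed

\section{A normalization that is not strongly $F$-regular}\label{s6}

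We first construct a variety with a torus action whose regular functions have weights in a half-space. We then show that a cone built from it is open in the closure of a piece, up to a smooth morphism.

\subsection{Periodic sequences of flags}\label{s61}
Let $G_0=SL_4$, with upper triangular Borel subgroup $B_0=T_0U_0$. Let $x_i(c)$, $y_i(c)$, $n_i(c)$ be the matrices
\[
\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad\begin{pmatrix}0&-c^{-1}\\c&0\end{pmatrix}
\]
placed in rows and columns $i,i+1$. Then
\begin{equation}\label{sl2}
n_i(1)x_i(-c)n_i(1)^{-1}=y_i(c)=x_i(c^{-1})n_i(c)x_i(c^{-1}).
\end{equation}
Put $s=n_1(1)n_3(1)$ and $t=n_2(1)$. Let $(r_k)_{k\in\mathbb Z}$ be the sequence of period four with $(r_1,r_2,r_3,r_4)=(s,s^{-1},t,t^{-1})$. Define
\[
\Uc=\{(g,(p_k)_{k\in\mathbb Z})\mid g\in G_0,\ p_k\in G_0/U_0,\ p_{k+12}=gp_k,\ p_{k-1}^{-1}p_k\subset U_0r_kU_0\}.
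\]
An element $\tau\in T_0$ acts on $\Uc$ by $p_k\mapsto p_k\tau_k$, where $\tau_0=\tau$ and $\tau_k=r_k^{-1}\tau_{k-1}r_k$. Let $\delta=(3,1,-1,-3)$, a cocharacter of $T_0$, and define $\delta_k$ by the same rule. The values of $\delta_k$ are
\[
\delta_0=\delta_2=\delta,\qquad\delta_1=(1,3,-3,-1),\qquad\delta_3=(3,-1,1,-3),
\]
repeated with period four. Each pairs positively with every fundamental weight. If $f(p\tau)=\la(\tau)f(p)$, we call $\langle\la,\delta\rangle$ the \emph{degree} of $f$.

\begin{proposition}\label{half}
Every non-zero regular $T_0$-eigenfunction on $\Uc$ has non-negative degree.
\end{proposition}

\begin{proof}
\emph{Coordinates.} Fix an index $k_0$ and a lift of $p_{k_0}$ to $G_0$. The next twelve flags have unique lifts, each obtained from the previous one by right multiplication by $x_1(*)x_3(*)r_k$ or $x_2(*)r_k$. The last lift, multiplied on the right by a unique $u\in U_0$, is $g$ times the first. This gives a $U_0$-torsor $G_0\times\mathbb A^{18}\times U_0\to\Uc$, which we call the chart at $k_0$.

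By \eqref{sl2}, the relative position of the flags at the two ends of a pair $s,s^{-1}$ is $y_1(z)y_3(z'')$. For a pair $t,t^{-1}$ it is $y_2(z')$. This defines nine regular functions $z_j,z_j',z_j''$, $j=1,2,3$, on $\Uc$, each of degree $2$. We consider two cases, numbering these functions in their order of appearance after $k_0$.
\begin{enumerate}
\item $k_0=1$, $M$ is the Levi subgroup with simple root $\al_2$, and $m_j=s^{-1}n_2(z_j')s$.
\item $k_0=3$, $M$ has simple roots $\al_1,\al_3$, and $m_j=t^{-1}n_1(z_j)n_3(z_j'')t$.
\end{enumerate}
In case $(i)$, the functions occurring in the $m_j$ are, up to sign, coordinates of the chart. Let $\Uc^{(i)}$ be the open set where they are non-zero. Let $U_P$ be the unipotent radical of $MB_0$.

\emph{The holonomy.} Put $q_j=p_{k_0+4j}$. The products $sts$ and $tst$ are reduced. Together with \eqref{sl2}, this identifies $\Uc^{(i)}$ with the variety of tuples $(g,q_0,\dots,q_3)$ such that $q_3=gq_0$ and $q_{j-1}^{-1}q_j\subset U_0m_jU_0$, for some non-zero values of the parameters.

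Choose lifts $h_j$ of $q_j$ with $h_3=gh_0$. The element $m_j$ represents $w_0w_{0,M}$ and normalizes $M$ and $U_0\cap M$. So $h_{j-1}^{-1}h_j\in U_P\hat m_jU_P$ for a unique $\hat m_j\in m_j(U_0\cap M)$. Put $\hol=\hat m_1\hat m_2\hat m_3$. A change of lifts conjugates $\hol$ by $U_0\cap M$, and $\tau\in T_0$ replaces $\hol$ by $\tau_{k_0}^{-1}\hol\,\tau_{k_0}$.

In case (1), each $m_j$ commutes with the middle $SL_2$. Write $\hol=m_1m_2m_3\,x_2(\eta_1)$. Then $\eta_1$ is a regular function on $\Uc^{(1)}$ of degree $-\langle\al_2,\delta_1\rangle=-6$. Let $x_1(a_j)x_3(a_j')s$ be the factor that follows the $j$-th pair $t,t^{-1}$ in the chart. Moving $x_2(1/z_j')$ from \eqref{sl2} to the right of this factor produces an element of $U_0$ with $(2,3)$-entry $a_ja_j'/z_j'$. Therefore
\[
\eta_1=u_{23}+\sum_{j=1}^3\frac{a_ja_j'}{z_j'} .
\]

In case (2), $m_j=\left(\begin{smallmatrix}0&-D_j^{-1}\\D_j&0\end{smallmatrix}\right)$ with $D_j=\operatorname{diag}(-z_j,z_j'')$. The product $m=m_1m_2m_3$ has the same shape, with $D=-D_1D_2^{-1}D_3$, so $m^2=-1$. Write $\hol=mv$ with $v\in U_0\cap M$. Then $\hol^2=-(m^{-1}vm)v=-x_1(\eta_2)x_3(*)$. Here $\eta_2$ is a regular function on $\Uc^{(2)}$ of degree $-\langle\al_1,\delta_3\rangle=-4$, and
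\[
\eta_2=u_{12}\pm\frac{z_1''z_2z_3''}{z_1z_2''z_3}\,u_{34}+(\text{terms independent of }u).
\]

Multiply $\eta_i$ by the least monomial in the $z$'s that makes it regular on $\Uc$, and call the result $\tilde\eta_i$. The formulas show that this monomial has at least three factors. So both $\tilde\eta_1$ and $\tilde\eta_2$ have non-negative degree. In the chart, $\tilde\eta_i$ is linear in $u_{23}$ or $u_{12}$, with that monomial as leading coefficient, and no factor of the monomial divides it. Hence $\tilde\eta_i$ is an irreducible polynomial, and its zero set meets $\Uc^{(i)}$ in a dense subset.

\emph{Curves in the zero sets.} Take a point of $\Uc^{(i)}$ with $\eta_i=0$. Then $\hol$ centralizes a copy of $SL_2$ in $M$. In case (1) it is the middle $SL_2$. In case (2) it consists of the products $c\cdot\hol^{-1}c\,\hol$, with $c$ in the upper left $SL_2$. For $c_0$ in this copy, put $c_j=\hat m_j^{-1}c_{j-1}\hat m_j$, so that $c_3=c_0$. Replacing $h_j$ by $h_jc_j$ preserves all the relative positions and the equation $h_3=gh_0$. We obtain a morphism $SL_2\to\Uc$ through the given point.

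This morphism is invariant under right multiplication by the upper unipotent subgroup. The diagonal torus acts at the index $k_0$ through $\al_2^\vee$ in case (1), and through $\al_1^\vee+\al_3^\vee$ in case (2). At the index $0$ these are
\[
\kappa_1=(1,0,0,-1),\qquad\kappa_2=(1,1,-1,-1).
\]
A regular function on $SL_2/\mathbb G_a$ of negative weight is zero. Hence an eigenfunction of weight $\la$ with $\langle\la,\kappa_i\rangle<0$ vanishes wherever $\tilde\eta_i$ does, and so is divisible by $\tilde\eta_i$.

\emph{Conclusion.} We have $\delta=2\kappa_1+\kappa_2$. So an eigenfunction of negative degree is divisible by $\tilde\eta_1$ or $\tilde\eta_2$, and the quotient again has negative degree. For a non-zero function this cannot go on indefinitely.
\end{proof}

\subsection{The piece}
Let $G$ be of type $D_n$ with $n=386$. Its simple roots are $\al_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\al_n=\epsilon_{n-1}+\epsilon_n$. Divide $\{3,\dots,n\}$ into $96$ consecutive blocks of four. Let $J$ consist of the simple roots $\epsilon_i-\epsilon_{i+1}$ with $i,i+1$ in one block. Let $L=G_0^{96}$ be the simply connected cover of the derived group of $M_J$, with Borel subgroup $B_L=B_0^{96}$. Put $w_J=w_0w_{0,J}$ and $\varphi=\operatorname{Ad}\dot w_J$. Since $w_0=-1$, the map $\varphi$ preserves $B_L$ and acts on each factor of $L$ by an outer automorphism. Let $L$ act on $G$ by $h\cdot g=hg\varphi(h)^{-1}$.

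\begin{lemma}\label{transfer}
Let $V\subset G$ be closed, irreducible and $(B\times B)$-stable. Then $Y=L\cdot V$ is closed, and for some $G_{\rm diag}$-stable piece $Z$ there is a smooth morphism $G\times Y\to\ol Z$.
\end{lemma}

\begin{proof}
The set $Y$ is closed because $L/B_L$ is complete. Its preimage under $(g_1,g_2)\mapsto g_2^{-1}g_1\dot w_J^{-1}$ is isomorphic to $G\times Y$ and equals $G_{\rm diag}(V\dot w_J\times B)R_J^-$. This is the closure of one of the sets considered in \cite[Theorem 6.2]{LY}. By that theorem and irreducibility, it is the preimage of the closure of one piece under the smooth map $G\times G\to(G\times G)h_J$.
\end{proof}

We label the blocks by $j\in\mathbb Z/96$, writing $j=8k+i$ with $k\in\mathbb Z/12$ and $0\le i\le7$. The first $24$ blocks receive the labels with $i=0,3$ and are called \emph{left} blocks. The last $12$ receive those with $i=5$ and are called \emph{right} blocks. Assign the other labels to the remaining blocks so that $j\mapsto j+1$ reverses the order of the left blocks and reverses the order of the right blocks. This is possible because the successors of left and right blocks have $i=1,4,6$.

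Let $x\in W$ be the permutation of the blocks that sends $j+1$ to $j$ and preserves the order within each block. Put $\vartheta=\operatorname{Ad}\dot x\circ\varphi$. Since $96$ is even, we can choose $\dot x$ so that $\vartheta^{96}=1$ on $L$. We identify the factors of $L$ with $G_0$, preserving Borel subgroups and tori, so that $\vartheta(h)_j=h_{j+1}$. These identifications differ from the standard ones by automorphisms that are alternately inner and outer.

By the choice of labels, $x$ has a reduced expression $x_1\cdots x_d$ in transpositions of adjacent blocks that begins by reversing the left blocks and then the right blocks. Use the word $(1)(21)(321)\cdots$ for the first reversal and its mirror image for the second. Then each left block is the image of the first block under some prefix, and each right block is the image of the last block under some prefix.

Let $\gamma\in L$ be given by $\gamma_{8k+7}=r_{k+1}$ and $\gamma_j=1$ otherwise. Put $\Omega=(B\cap M_J)\gamma(B\cap M_J)$. In the product
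\[
Bx_1B\cdots Bx_dB\cdot B(\dot x^{-1}\gamma\dot x)B,
\]
insert $P_{\{\al_2\}}$ after one such prefix for each left block, and $P_{\{\al_n\}}$ after one for each right block. Let $V$ be the closure of the result, and put $Y=L\cdot V$.

Replace each inserted $P_{\{\al\}}$ by the root subgroup of $-\al$, write $Bx_iB=(U\cap x_iU^-x_i^{-1})\dot x_iB$, and move the $\dot x_i$ to the right. This shows that a dense subset of $V$ consists of the products
\begin{equation}\label{prod}
e_1\cdots e_{d+36}\;l\,\dot x\,u,\qquad l\in\Omega,\ u\in U_J .
\end{equation}
The $e_i$ lie in distinct root subgroups of $\dot xU_J^-\dot x^{-1}$ relative to the center of $M_J$, each of which is an $L$-module. For $d$ of the factors, $e_i$ is arbitrary in its module; let $U_x$ be the product of these modules. Each of the other $36$ belongs to a left or right block $j$. It ranges over the highest weight line, with coordinate $c_j$, of a fundamental representation of the $j$-th factor. The highest weights $\varpi_j$ for $j=8k$ and $j=8k+3$ are the first and third fundamental weights, in some order. For $j=8k+5$ it is the second.

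Thus \eqref{prod} defines a $B_L$-equivariant map from $\Cc=\mathbb A^{36}\times U_x\times\Omega\times U_J$ to $V$. Here $h$ acts on $l$ by $hl\vartheta(h)^{-1}$, on the $e_i$ by conjugation, and on $u$ by conjugation with $\varphi(h)$. Put $\wt\Cc=L\times_{B_L}\Cc$, and let $\wt\Cc^\circ$ be the open set where all $c_j\ne0$.

\begin{lemma}\label{open}
The map $\wt\Cc^\circ\to Y$ is an open embedding.
\end{lemma}

\begin{proof}
Let each $e_i$ range over its whole module and $l$ over $M_J$. Then \eqref{prod} is an $L$-equivariant locally closed embedding, because a unipotent radical is the product of its root subgroups in any order. So the image of a point of $\wt\Cc^\circ$ determines its components $e_i$ and $l$. We must recover the flags $F_j\in G_0/B_0$. The component $l$ identifies the eight flags $F_{8k},\dots,F_{8k+7}$ with each other. The three non-zero extremal vectors attached to the blocks $8k$, $8k+3$, $8k+5$ give the three subspaces of this flag, and do so regularly. Hence the map is a locally closed embedding. Its image is dense in $Y$.
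\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $\delta'$ be the cocharacter of $L$ with component $\delta_k$ in the factors $8k,\dots,8k+7$. It fixes the point $\gamma\in\Omega$.

\begin{lemma}\label{half2}
Let $f\ne0$ be a regular function on $L\times\Omega$ with $f(hb,b^{-1}\cdot l)=\la(b)f(h,l)$ for $b\in B_L$. Then $\langle\la,\delta'\rangle\ge0$.
\end{lemma}

\begin{proof}
Pull $f$ back along the isogeny from the product of $L$ and the connected center of $M_J$, and fix a general central element. We may then assume $l_j\in B_0\gamma_jB_0$. Write $l_j\in U_0\gamma_jU_0t_j$ with $t_j\in T_0$. The coordinates of the $t_j$ are invariant under $U_0^{96}$, and under the copy of $T_0$ with components $\tau_k$ in the factors $8k,\dots,8k+7$. For each coordinate $\chi$ in turn, divide $f$ by the largest possible power of $\chi-1$ and restrict to $\chi=1$. This gives a non-zero function on $L\times\prod U_0\gamma_jU_0$, invariant under $U_0^{96}$ and of the same $T_0$-weight.

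Put $g_j=h_jl_jh_{j+1}^{-1}$, $g=g_0\cdots g_{95}$ and $p_k=g_0\cdots g_{8k-1}h_{8k}U_0$. These formulas identify the quotient by $U_0^{96}$ with $\Uc\times G_0^{95}$, where $T_0$ acts trivially on the second factor. Now apply Proposition \ref{half}.
\end{proof}

Let $\mathbb G_m$ act on $\wt\Cc$ by scaling $c_j$ with the positive weight $\langle\varpi_j,\delta'\rangle$. We claim that every homogeneous section of a power $\omega^m$ of the canonical bundle of $\wt\Cc^\circ$, $m\in\mathbb Z$, has non-negative weight.

The factors $U_x$ and $U_J$ are $L$-varieties with invariant volume forms. They split off as direct factors and may be ignored. The form $\bigwedge dc_j/c_j$ is invariant under $B_L$ and $\mathbb G_m$, and $\Omega$ has a $B_L$-semi-invariant volume form. So sections of $\omega^m$ are semi-invariant functions of $(h,c,l)$ of weight $m\kappa$, for a fixed character $\kappa$. Up to sign, $\langle\kappa,\delta'\rangle$ is the sum of the weights of $\delta'$ on the tangent spaces of $\Omega$ at $\gamma$ and of $L/B_L$ at its base point. With $\rho$ now taken for $G_0$, this sum is
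\[
\sum_{k\in\mathbb Z/12}\langle r_{k+1}\rho-\rho,\delta_k\rangle=\sum_{k\in\mathbb Z/12}\bigl(\langle\rho,\delta_{k+1}\rangle-\langle\rho,\delta_k\rangle\bigr)=0 .
\]
In a section of $\omega^m$, the coefficient of $\prod c_j^{n_j}$ has $B_L$-weight $m\kappa+\sum n_j\varpi_j$. If it is non-zero, Lemma \ref{half2} gives $\sum n_j\langle\varpi_j,\delta'\rangle\ge0$. This proves the claim.

Now let $\operatorname{char}\Bbbk=p>0$, and let $R$ be the coordinate ring of the normalization of $Y$. Choose a non-zero function $f$ on $Y$ that vanishes on the image of the locus where all $c_j=0$. Its pullback to $\wt\Cc$ is a sum of terms of positive weight. If $R$ were strongly $F$-regular, there would be a map $\phi\colon F^e_*R\to R$ with $\phi(f)=1$. By Lemma \ref{open}, $\phi$ restricts to $\wt\Cc^\circ$, where it is given by a section of $\omega^{1-q}$. By the claim, $\phi(f)$ is a sum of terms of positive weight, so it is not $1$. Hence $R$ is not strongly $F$-regular.

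Normalization commutes with smooth base change, and strong $F$-regularity passes to smooth covers and to direct summands. So Lemma \ref{transfer} gives a piece $Z$ for which $\ol Z^\nu$ is not strongly $F$-regular. By \cite[Theorem 6.2]{LY}, the index of $Z$ is determined by the Weyl group element of $V$, and does not depend on the characteristic. The last assertion of the theorem follows from \S\ref{s54} and Lemma \ref{Frat}. \qed

\section{Appendix}

\subsection{Bruhat order}

\begin{lemma}\label{coset}
(i) \cite{OR} If $[1,w]\cap uW_J$ is non-empty, it has a largest element.

(ii) \cite[Lemma 3.3]{H} The set $\{wz'\mid z'\le z\}$ has a largest element.
\end{lemma}

\subsection{Finite morphisms and singularities}

\begin{lemma}\label{finite}
Let $Y'\to Y$ be a finite morphism onto a normal irreducible variety, such that every component of $Y'$ dominates $Y$. Then no fiber has more points than a general one.
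\end{lemma}

This is the standard bound by the separable degree, applied to each component.

\begin{lemma}\label{Frat}
(i) \cite{Sm,V} The $F$-rational locus of a normal variety in positive characteristic is open and Cohen--Macaulay. Let $(R,\mathfrak m)$ be the local ring at a generic point of its complement, with $\dim R=d$. The modules $H^i_{\mathfrak m}(R)$ for $i<d$, and the tight closure of zero in $H^d_{\mathfrak m}(R)$, are Frobenius-stable, of finite length, and not all zero.

(ii) \cite{Sm} A variety in characteristic zero whose general reductions are $F$-rational has rational singularities, and so is Cohen--Macaulay.

(iii) \cite{T} If $(Y,\Delta)$ is a klt pair in characteristic zero with $\Delta\ge0$, then the general reductions of $Y$ are strongly $F$-regular.
\end{lemma}

\end{document}
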